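\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\nn}{\mathbf{n}}

\title{Unitary radicals of group topologies and\\
an amenable group without rigid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{unitary radical} of a topological group is the intersection of the
kernels of its continuous unitary representations. We construct an infinite
finitely generated elementary amenable group $G$ with a central involution
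$c$ that lies in the unitary radical of \emph{every} non-discrete Hausdorff
group topology on $G$. Thus, every faithful unitary representation of $G$ has
discrete image, and $G$ has no free rigid measure-preserving action. This
gives a negative answer to a question of Samet and of Glasner and Weiss.
The group does carry a topology determined by a $T$-sequence whose unitary
radical is exactly $\gp c$. The main tool is a uniform gap theorem for regular
graphs whose edges carry anticommuting involutions; it requires no expansion
of the graph.
\end{abstract}

\section{Introduction}

In every infinite abelian group, some sequence of distinct elements converges
to zero in a precompact Hausdorff group topology
(cf.~\cite[Theorem~1.2]{ADG}), and so its convergence is witnessed by
characters. One may hope that the same holds for amenable groups once
characters are replaced by arbitrary unitary representations. We show in this
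paper that it does not.

A sequence $\{g_k\}$ in a group $G$ is a \emph{$T$-sequence} if it converges
to the identity in some Hausdorff group topology, and $G\{g_k\}$ then stands
for $G$ with the finest such topology. These notions are due to Zelenyuk and
Protasov \cite{PZ}. We call a $T$-sequence \emph{non-trivial} if its terms are
distinct. The \emph{von Neumann radical} $\nn(G)$ of a topological group is
the intersection of the kernels of its continuous finite-dimensional unitary
representations.

\begin{example}
Let $G$ be an infinite group with a decreasing sequence of normal subgroups
$G_k$ of finite index whose intersection is trivial. Distinct elements
$g_k\in G_k$ form a $T$-sequence, and $\nn(G\{g_k\})=1$, because each map
$G\{g_k\}\to G/G_n$ is continuous.
\end{example}

\begin{example}\label{ex:Pruefer}
Let $p$ be an odd prime, and put $e_n=1/p^n\in\mathbb Z(p^\infty)$. By a
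theorem of Erd\H os \cite{Erdos}, there are finite graphs $X_j$ whose girth
and chromatic number exceed $j$. Label the vertices of their disjoint union by
distinct integers $v\ge2$, and let $\{a_k\}$ list the elements
$e_{v^2}-e_{w^2}-e_1$, where $v<w$ are adjacent.

Fix $l$, and consider a non-empty sum $\sum m_ia_{k_i}$, where the $k_i$ are
distinct and large, $m_i\ne0$, and $\sum|m_i|\le l$. The edges involved form a
forest, so some $e_{v^2}$ has a non-zero total coefficient. For the largest
such $v$, the order of the sum is at least $p^{v^2}/l$, which tends to infinity
with $\min k_i$. By the Zelenyuk--Protasov criterion \cite[2.1.4]{PZ},
$\{a_k\}$ is a $T$-sequence. Suppose that a character
$\chi\colon\mathbb Z(p^\infty)\to\mathbb R/\mathbb Z$ satisfies
$\chi(a_k)\to0$ and $\chi(e_1)\neq0$. Cut the circle into $2p$ equal arcs, and
colour $v$ by the arc containing $\chi(e_{v^2})$. This colours $X_j$ properly
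for all large $j$, which is impossible. Hence,
$e_1\in\nn(\mathbb Z(p^\infty)\{a_k\})$.
\end{example}

The terms of the sequence in Example~\ref{ex:Pruefer} have three non-zero
digits each, and the sequence tends to zero in no precompact Hausdorff group
topology. This answers \cite[Problem~3]{Lukacs}. (The link between characters
and chromatic numbers is taken from Katznelson \cite{Katz}.)

Luk\'acs \cite{Lukacs} used $T$-sequences to produce groups whose von Neumann
radical is finite and non-trivial. Nguyen \cite{Nguyen} and Gabriyelyan
\cite{Gab} extended his results, and Dikranjan and Shakhmatov \cite{DS}
eventually determined all subgroups of an abelian group that occur as the
radical of a Hausdorff group topology. For non-abelian groups, $\nn(G)$ can be
all of $G$ even in the discrete topology. It is therefore more informative to
consider the \emph{unitary radical} $\uu(G)\subseteq\nn(G)$, the intersection
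of the kernels of all strongly continuous unitary representations. It is
trivial for every discrete group, and so it measures only what the topology
has destroyed. Since some countably infinite groups have no non-discrete
Hausdorff group topology at all (Ol'shanskii \cite{Ol}; see also \cite{KOO}),
one has to restrict the class of groups, and the basic question is:

\begin{problem}\label{prob:u}
Does every countably infinite amenable group $G$ have a non-trivial
$T$-sequence $\{g_k\}$ with $\uu(G\{g_k\})=1$?
\end{problem}

A measure-preserving action of $G$ on a probability space is \emph{rigid} if
it is faithful and there are $g_k\ne1$ whose Koopman operators converge
strongly to the identity. Such an action yields a $T$-sequence as in
Problem~\ref{prob:u}. The following question was raised by Samet \cite{Samet},
and posed again by Glasner and Weiss \cite[Question~3.3]{GW}:

\begin{problem}\label{prob:rigid}
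Does every countably infinite amenable group have a free measure-preserving
action that is both rigid and weakly mixing?
\end{problem}

The answer is positive for amenable groups that embed into a compact group
\cite[\S1]{GW}. Glasner and Weiss observe that a countable amenable group with
no non-discrete Hausdorff group topology would be a counterexample, but that
none is known.

\bigskip

Our goal is to give a negative answer to both problems. We construct an
infinite finitely generated elementary amenable group $G$ such that
\emph{every non-discrete Hausdorff group topology on $G$ has non-trivial
unitary radical}. In particular, $G$ has no rigid action, weakly mixing or
not. Such topologies on $G$ do exist, and for one of them the radical has
order two.

The paper is organized as follows. In section~\ref{sect:criteria}, we give
conditions that force a central involution into every unitary radical, and
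conditions that produce $T$-sequences (Theorem~\ref{thm:criteria}).
Section~\ref{sect:gap} contains the analytic part of the proof: anticommuting
involutions on the edges of a finite $32$-regular graph admit no almost
parallel field of unit vectors (Theorem~\ref{thm:gap}). In
section~\ref{sect:main}, we build such involutions into a chain of finite
groups, and obtain the main result (Theorem~\ref{thm:main}) and its dynamical
consequences (Corollary~\ref{cor:main}).

\section{$T$-sequences in extensions of locally finite groups}
\label{sect:criteria}

Throughout this section, $G$ is a finitely generated group, and $N$ is an
infinite locally finite normal subgroup such that $G/N$ is virtually cyclic
and $Z(N)=\gp c$ has order two. We write $[x,y]=xyx^{-1}y^{-1}$. Given a unitary
representation $\pi$ of a group and a vector $\xi$, we put
\begin{equation}
|g|_\xi=\|\pi(g)\xi-\xi\|,
\end{equation}
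so that $|gh|_\xi\le|g|_\xi+|h|_\xi$ and $|g^{-1}|_\xi=|g|_\xi$.

\begin{theorem}\label{thm:criteria}
Let $G$, $N$ and $c$ be as above.
\begin{enumerate}
\item[\rm(a)] $N$ is non-discrete in every non-discrete Hausdorff group
topology on $G$.
\item[\rm(b)] Suppose that there are a finite set $\Sigma\subseteq G$ and a
constant $C$ such that
\begin{equation}\label{eq:gap}
|c|_\xi\le C\max_{h\in\Sigma}|hgh^{-1}|_\xi
\end{equation}
for every $g\in N\setminus\gp c$, every unitary representation of $G$, and
every vector $\xi$. Then $c\in\uu(G,\tau)$ for every non-discrete Hausdorff
group topology $\tau$.
\item[\rm(c)] Suppose that every finite subset of $N$ is centralized by an
element of $N\setminus\gp c$. Then $G$ has a non-trivial $T$-sequence
$\{g_k\}$ with $\uu(G\{g_k\})\subseteq\gp c$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $G_0\supseteq N$ be a subgroup of finite index with $G_0/N$ cyclic.
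We claim that $Z(G_0)\subseteq N$. If $g\in Z(G_0)\setminus N$, then $N\gp g$
has finite index in $G$, and so it is finitely generated. Its locally finite
quotient $N/(N\cap\gp g)$ is then finite. This is impossible, because
$N\cap\gp g\subseteq\gp c$. Thus, $Z(G_0)\subseteq Z(N)$ is finite.

Suppose that $N$ is discrete in a Hausdorff group topology $\tau$ on $G$. For
each of finitely many generators $x$ of $G_0$, the continuous map
$g\mapsto[g,x]$ sends $G_0$ into $N$, and so it is trivial near $1$. Hence, the
finite group $Z(G_0)$ is open in $G_0$. Therefore, $G_0$ is discrete, and
consequently closed in $G$. Having finite index, it is open, and $\tau$ is
discrete.

(b) By (a), there is a net in $N\setminus\gp c$ that converges to $1$. If the
representation is $\tau$-continuous, then the right side of (\ref{eq:gap})
tends to zero along this net.

(c) Let $W_k$ be the ball of radius $k$ in $G$ for a finite symmetric
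generating set. Let $\mathcal W_k$ be the finite set of formal products $w(Y)$
of at most $2^k$ factors $xY^{\pm1}x^{-1}$ with $x\in W_k$. For $g\in N$, put
\[
D_k(g)=\{w(g)\mid w\in\mathcal W_k\},\qquad H_k(g)=\gp{D_k(g)}\subseteq N .
\]
We first show that for every $k$ and every finite subgroup $F$ of $N$ that
contains $c$, there is $g\in N\setminus F$ such that
\begin{equation}\label{eq:claim}
[H_k(g),F]=1\quad\text{and}\quad D_k(g)\cap F=\{1\}.
\end{equation}

Let $L\subseteq N$ be a finite subgroup. Since $Z(N)=\gp c$, there is a finite
set $L^*$ with $L\subseteq L^*\subseteq N$ whose centralizer in $L$ lies in
$\gp c$. Choose $y\in N\setminus\gp c$ that centralizes $x^{-1}L^*x$ for all
$x\in W_k$. Then $H_k(y)$ centralizes $L$, and $H_k(y)\cap L\subseteq\gp c$.
Starting with $L_1=F$, choose such an element $y_i$ for $L_i$, and put
$L_{i+1}=L_iH_k(y_i)$. By the pigeonhole principle, there are $i<j$ such that
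\[
w(y_i)=\varepsilon\iff w(y_j)=\varepsilon
\qquad\text{for all } w\in\mathcal W_k,\ \varepsilon\in\gp c .
\]
Put $g=y_iy_j$. One has $g\notin F$, because $y_i\in L_j$ and $y_j\notin L_j$.
The groups $H_k(y_i)$ and $H_k(y_j)$ commute with each other and with $F$.
Thus, $w(g)=w(y_i)w(y_j)$ for $w\in\mathcal W_k$, and $H_k(g)$ centralizes $F$.
If $w(g)\in F$, then $w(y_j)\in L_j$, and so $w(y_j)\in\gp c$. In that case
$w(y_i)=w(y_j)$, and $w(g)=1$. This proves (\ref{eq:claim}).

We may now choose inductively finite subgroups
$\gp c\subseteq F_1\subseteq F_2\subseteq\cdots$ with union $N$, and elements
$g_k\notin F_k$, such that (\ref{eq:claim}) holds for $k$, $F_k$ and $g_k$, and
$H_k(g_k)\subseteq F_{k+1}$. The $g_k$ are distinct, and the groups $H_k(g_k)$
commute pairwise. Put
\[
U_m=\{h_mh_{m+1}\cdots h_n\mid n\ge m,\ h_k\in D_{k-m}(g_k)\}.
\]
These sets are symmetric, $U_{m+1}U_{m+1}\subseteq U_m$, and
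$xU_{m+1}x^{-1}\subseteq U_m$ for $x\in W_1$. Hence, they form a base at $1$
for a group topology on $G$. If $h_m\cdots h_n\in F_m$, then $h_n\in F_n$, so
$h_n=1$ by (\ref{eq:claim}). By induction on $n$, $U_m\cap F_m=\{1\}$.
The topology is therefore Hausdorff. Since $g_k\in U_m$ for $k\ge m$,
$\{g_k\}$ is a $T$-sequence.

Let $G$ act on $N$ by conjugation and on $G/N$ by translation, and let $\pi$ be
the resulting representation on $\ell^2(N)\oplus\ell^2(G/N)$. Each basis vector
is fixed by almost all $g_k$, so $\pi(g_k)\to1$ strongly. By the maximality of
the topology of $G\{g_k\}$, $\pi$ is continuous on it. The kernel of $\pi$ is
$Z(N)=\gp c$.
\end{proof}

\section{Anticommuting involutions on the edges of a graph}
\label{sect:gap}

In this section, $X=(V,E)$ is a non-empty finite $32$-regular graph, possibly
with multiple edges but without loops, and $\mathcal H$ is a finite-dimensional
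complex Hilbert space. We are given self-adjoint unitary operators $\gamma_e$
($e\in E$) on $\mathcal H$ such that $\gamma_e\gamma_f=-\gamma_f\gamma_e$
whenever $e\ne f$.

\begin{theorem}\label{thm:gap}
For every family $\{\xi_v\}_{v\in V}$ of unit vectors in $\mathcal H$, there
is an edge $e$, with endpoints $v$ and $w$, such that
$\|\gamma_e\xi_v-\xi_w\|>\frac1{400}$.
\end{theorem}

\begin{remark}
The equations $\gamma_e\xi_v=\xi_w$ can be solved exactly on every subtree of
$X$. Since the girth of $X$ may be arbitrarily large, the theorem cannot be
proved by inspecting balls of a fixed radius. Nor is $X$ assumed to be an
expander. The idea is that a single unit vector determines a random signing of
$E$, which anticommutation forces to have high entropy. We combine this with a
union bound over connected subgraphs, in the manner of Bilu and Linial
\cite{BL}, and with the signed threshold rounding used by Trevisan \cite{Tr}.
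\end{remark}

The proof requires two lemmas. Let $\mathcal S$ be the real Hilbert space of
self-adjoint operators on $\mathcal H$, with $(S,T)=\operatorname{tr}(ST)$.
The maps $Z_e(T)=\gamma_eT\gamma_e$ are orthogonal involutions of $\mathcal S$,
and they \emph{commute}. Fix an orthonormal basis $\Omega$ of $\mathcal S$ that
consists of joint eigenvectors, and define $\chi_\omega\colon E\to\{\pm1\}$ by
$Z_e\omega=\chi_\omega(e)\omega$. For a unit vector $\xi$, let $p_\xi$ be the
orthogonal projection onto $\mathbb C\xi$. It is a unit vector of $\mathcal S$,
and so $\mu_\xi(\{\omega\})=(p_\xi,\omega)^2$ defines a probability measure on
$\Omega$.

\begin{lemma}\label{lemma:entropy}
Let $A\subseteq E$ have $m$ elements, and let $\theta\colon A\to\{\pm1\}$. Then
\[
\mu_\xi\{\omega\mid\chi_\omega|_A=\theta\}\le2^{-\lfloor m/2\rfloor}
\]
for every unit vector $\xi$.
\end{lemma}

\begin{proof}
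For $I\subseteq A$, put $Z_I=\prod_{e\in I}Z_e$ and
$\theta_I=\prod_{e\in I}\theta(e)$. The projection onto the joint eigenspace
that corresponds to $\theta$ is $2^{-m}\sum_I\theta_IZ_I$. Since $Z_Ip_\xi$ and
$p_\xi$ are positive operators, $(Z_Ip_\xi,p_\xi)\ge0$. Thus, the measure in
question is
\[
2^{-m}\sum_I\theta_I(Z_Ip_\xi,p_\xi)\le(T,p_\xi)\le\lambda,
\]
where $T=2^{-m}\sum_IZ_Ip_\xi$ and $\lambda$ is the largest eigenvalue of $T$.
The operator $T$ is positive, has trace $1$, and commutes with $\gamma_e$ for
every $e\in A$. Its $\lambda$-eigenspace is therefore a non-zero module over
the complex Clifford algebra on $2\lfloor m/2\rfloor$ generators, which is the
full matrix algebra of degree $2^{\lfloor m/2\rfloor}$. Hence,
$2^{\lfloor m/2\rfloor}\lambda\le\operatorname{tr}T=1$.
\end{proof}

Let $Y$ be a connected subgraph of $X$, not necessarily induced, with $n$
vertices. There are $32n$ pairs $(v,e)$ such that $v$ is a vertex of $Y$ and
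$e\in E$ is incident to $v$. We call $Y$ \emph{dense} if for at most $n/2$ of
these pairs, $e$ is not an edge of $Y$. A function $\chi\colon E\to\{\pm1\}$ is
\emph{balanced} on $Y$ if there are signs $s_v$ such that $\chi(e)=s_vs_w$ for
every edge $e$ of $Y$, where $v$ and $w$ are the endpoints of $e$.

\begin{lemma}\label{lemma:dense}
Let $v\in V$, and let $\Omega_v$ be the set of all $\omega$ such that
$\chi_\omega$ is balanced on some dense subgraph containing $v$. Then
$\mu_\xi(\Omega_v)\le\frac13$ for every unit vector $\xi$.
\end{lemma}

\begin{proof}
Fix an order of the edges at each vertex of $X$. Explore a connected subgraph
$Y\ni v$ with $n$ vertices by breadth-first search from $v$, and at each vertex
record which of its $32$ edges belong to $Y$. The resulting string of $32n$
bits determines $Y$. Thus, the number of dense subgraphs with $n$ vertices that
contain $v$ is at most
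\[
\sum_{i\le n/2}\binom{32n}{i}\le(64\,\mathrm e)^{n/2}\le2^{4n}.
\]
Each of them has at least $63n/4$ edges, and at most $2^{n-1}$ signings of its
edges are balanced. By Lemma~\ref{lemma:entropy},
\[
\mu_\xi(\Omega_v)\le\sum_{n\ge1}2^{4n}\cdot2^{n-1}\cdot2^{-63n/8+1/2}
\le\sum_{n\ge1}4^{-n}=\frac13 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\kappa=\frac1{400}$, and assume that $\|\gamma_e\xi_v-\xi_w\|\le\kappa$ for
every edge $e$ with endpoints $v$ and $w$. Set $f_v(\omega)=(p_{\xi_v},\omega)$.
For unit vectors $\xi$ and $\eta$, one has $Z_ep_\xi=p_{\gamma_e\xi}$ and
$\|p_\xi-p_\eta\|_{\mathcal S}\le2\|\xi-\eta\|$. Therefore,
\begin{equation}\label{eq:l2}
\sum_\omega f_v(\omega)^2=1,\qquad
\sum_\omega\bigl(\chi_\omega(e)f_v(\omega)-f_w(\omega)\bigr)^2\le4\kappa^2 .
\end{equation}
Let $\nu$ be the product of the counting measure and the Lebesgue measure on
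$\Omega\times(0,\infty)$. Put $s_v(\omega,t)=\operatorname{sign}f_v(\omega)$ if
$t<f_v(\omega)^2$, and $s_v(\omega,t)=0$ otherwise. Then
\begin{equation}\label{eq:marginal}
\nu\{(\omega,t)\mid\omega\in\Omega',\ s_v(\omega,t)\ne0\}=\mu_{\xi_v}(\Omega')
\qquad(\Omega'\subseteq\Omega).
\end{equation}

We say that $e$ is \emph{broken} at $(\omega,t)$ if
$\chi_\omega(e)s_v(\omega,t)\ne s_w(\omega,t)$. Fix $\omega$, and write
$a=\chi_\omega(e)f_v(\omega)$ and $b=f_w(\omega)$. The set of $t$ for which $e$
is broken has measure $|a^2-b^2|$ if $ab\ge0$, and $\max\{a^2,b^2\}$ otherwise.
Both are at most $|a-b|(|a|+|b|)$. By (\ref{eq:l2}) and the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:broken}
\nu\{(\omega,t)\mid e\text{ is broken}\}\le4\kappa .
\end{equation}

Now fix $(\omega,t)$, and consider the subgraph formed by the vertices with
$s_v\ne0$ and the unbroken edges incident to them. (Both endpoints of such an
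edge have non-zero sign.) The function $\chi_\omega$ is balanced on each of its
components. If $v$ lies in a dense component, then $\omega\in\Omega_v$. A
component with $n$ vertices that is not dense accounts for more than $n/2$
pairs $(v,e)$ with $e$ broken, and each edge of $X$ occurs in two pairs. Hence,
\[
\#\{v\mid s_v\ne0\}\le\#\{v\mid s_v\ne0,\ \omega\in\Omega_v\}
+4\,\#\{e\mid e\text{ is broken}\}.
\]
Integrate this inequality with respect to $\nu$. By (\ref{eq:marginal}),
(\ref{eq:broken}), Lemma~\ref{lemma:dense}, and $|E|=16|V|$, one obtains
$|V|\le(\frac13+256\kappa)|V|<|V|$, a contradiction.
\end{proof}

\section{An amenable group without rigid actions}
\label{sect:main}

In this section, we construct the group announced in the Introduction. As in
Ol'shanskii's example \cite{Ol}, the obstruction is carried by a finite central
subgroup. As in the amenable lacunary hyperbolic groups of \cite{OOS},
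amenability comes from a chain of finite groups, each of which is a quotient of
an amalgam of two copies of its predecessor.

\begin{theorem}\label{thm:main}
There is a finitely generated group $G=N\rtimes(\gp\alpha*\gp\beta)$, where
$\alpha$ and $\beta$ are involutions and $N$ is an infinite locally finite
group with centre $\gp c$ of order two, such that:
\begin{enumerate}
\item[\rm(a)] for every $g\in N\setminus\gp c$, every unitary representation
$\pi$ of $G$, and every vector $\xi$,
\[
\|\pi(c)\xi-\xi\|\le2\cdot10^5
\max_{h\in\{1,\alpha,\beta,\alpha\beta,\beta\alpha\}}
\|\pi(hgh^{-1})\xi-\xi\|;
\]
\item[\rm(b)] $c\in\uu(G,\tau)$ for every non-discrete Hausdorff group topology
$\tau$ on $G$;
\item[\rm(c)] $G$ has a non-trivial $T$-sequence $\{g_k\}$ with
$\uu(G\{g_k\})=\gp c$.
\end{enumerate}
In particular, $G$ is elementary amenable, and Problem~\ref{prob:u} has a
negative answer.
\end{theorem}

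\begin{corollary}\label{cor:main}
Let $G$ be the group of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[\rm(a)] The image of every faithful unitary representation of $G$ is
discrete in the strong operator topology.
\item[\rm(b)] $G$ has no rigid measure-preserving action. Thus,
Problem~\ref{prob:rigid} has a negative answer.
\item[\rm(c)] If $G$ acts faithfully and minimally on a compact Hausdorff
space, then $G$ is discrete in the topology of uniform convergence.
\item[\rm(d)] If a left-invariant metric $d$ induces a non-discrete group
topology on $G$, then $(G,d)$ is not uniformly homeomorphic to a subset of a
Hilbert space.
\end{enumerate}
\end{corollary}

The group $N$ is obtained by iterating the next proposition. Given a subgroup
$B$ of a group $P$, we call $z\in P$ \emph{long over $B$} if $z^i\notin B$ for
$1\le i\le31$.

\begin{proposition}\label{prop:step}
Let $B$ be a subgroup of even index in a finite group $P$, let $c\in B$ be an
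involution that is central in $P$, and let $\sigma$ be an automorphism of $B$
with $\sigma^2=\mathrm{id}$ and $\sigma(c)=c$. Then there are a finite group
$P'\supseteq P$ in which $c$ is central, and an automorphism $\sigma'$ of $P'$
extending $\sigma$, such that $(\sigma')^2=\mathrm{id}$,
$P'=\gp{P,\sigma'(P)}$, and:
\begin{enumerate}
\item[\rm(a)] $[g,\sigma'(g)]$ is long over $P$ for every $g\in P\setminus B$;
\item[\rm(b)] if $z\in P$ is long over $B$, then
$|c|_\xi\le5\cdot10^4\max\{|z|_\xi,|\sigma'(z)|_\xi\}$ for every unitary
representation of $P'$ and every vector $\xi$;
\item[\rm(c)] there is $y\in P'\setminus P$ with $y^2\in\gp c$ and
$[y,P]\subseteq\gp c$; in particular, $P$ has even index in $P'$.
\end{enumerate}
\end{proposition}

Until the end of the proof of the proposition, we keep its notation and put
\[
D=B\rtimes\gp s,\qquad\Lambda=P*_BD,
\]
where $s$ has order two and acts on $B$ as $\sigma$. The element $c$ is central
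in $\Lambda$. An amalgam of two finite groups is virtually free
\cite[II.2.6]{Serre}. The following theorem, proved by M.~Hall for free groups
and inherited by their finite extensions, therefore applies to $\Lambda$.

\begin{theorem}[\cite{Hall}]\label{thm:Hall}
Let $L$ be a finitely generated subgroup of a finitely generated virtually free
group, and let $x\notin L$. Then $\varphi(x)\notin\varphi(L)$ for some
homomorphism $\varphi$ onto a finite group.
\end{theorem}

If $z\in P$ is long over $B$, we put $r_i=z^isz^{-i}$ for $0\le i\le31$, and
$R_z=\gp{r_0,\dots,r_{31}}\subseteq\Lambda$.

\begin{lemma}\label{lemma:normal}
Let $z\in P$ be long over $B$, and let $0\le i,j\le31$. Then
$R_z\cap z^iDz^{-j}$ is empty if $i\ne j$, and equals $\{1,r_i\}$ if $i=j$.
\end{lemma}

\begin{proof}
Write $x\in R_z$ as $r_{k_1}\cdots r_{k_m}$, with distinct consecutive indices.
If $m=0$, then $z^{-i}xz^j=z^{j-i}$, which lies in $D$ only if $i=j$, because
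$P\cap D=B$. If $m\ge1$, then
\[
z^{-i}xz^j=z^{k_1-i}\,s\,z^{k_2-k_1}\,s\cdots s\,z^{j-k_m}.
\]
After trivial factors at the two ends are deleted, this is an alternating
product of elements of $P\setminus B$ and $D\setminus B$. By the normal form
theorem, it lies in $D$ if and only if it consists of the single letter $s$,
that is, $m=1$ and $k_1=i=j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
For $g\in P\setminus B$, no positive power of
$[g,sgs]=gsgsg^{-1}sg^{-1}s$ lies in $P$, again by the normal form theorem.
Applying Theorem~\ref{thm:Hall} finitely many times and intersecting the
kernels, we find a homomorphism $\varphi$ of $\Lambda$ onto a finite group $S$
such that:
\begin{enumerate}
\item[(S1)] $\varphi$ is injective on the set $P\cup D$;
\item[(S2)] the homomorphism $\Lambda\to\mathbb Z/2\mathbb Z$ with
$P\mapsto0$ and $s\mapsto1$ factors through $\varphi$;
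\item[(S3)] $\varphi([g,sgs]^i)\notin\varphi(P)$ for $g\in P\setminus B$ and
$1\le i\le31$;
\item[(S4)] $\varphi(R_z)\cap\varphi(z^iDz^{-j})=\varphi(R_z\cap z^iDz^{-j})$
for every $z\in P$ that is long over $B$, and all $0\le i,j\le31$.
\end{enumerate}
We identify $P$ and $D$ with their images in $S$.

Let $K$ be the finite multiplicative group generated by the standard generators
$\gamma_e$ ($e\in S/D$) of a complex Clifford algebra, together with $-1$. Thus,
$\gamma_e^2=1$ and $\gamma_e\gamma_f=-\gamma_f\gamma_e$ for $e\ne f$. The group
$S$ acts on $K$ by permuting the generators, and $c$ acts trivially, because it
is central and lies in $D$. Put
\[
M=(K\rtimes S)/\gp{(-1,c)} .
\]
Both $K$ and $S$ embed into $M$, where $c=-1$ is central and $K\cap S=\gp c$.
The generator $\gamma_D$ of the trivial coset commutes with $D$. Hence,
\[
t=\gamma_D\,s
\]
is an involution, and $tbt=\sigma(b)$ for $b\in B$. We define $P'=\gp{P,tPt}$
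and $\sigma'(x)=txt$. The homomorphism $M\to\mathbb Z/2\mathbb Z$ with
$\gamma_e\mapsto1$ and $S\mapsto0$ shows that $t\notin P'$. It remains to verify
(a), (b) and (c).

(a) Modulo $K$, the element $[g,tgt]^i$ coincides with $[g,sgs]^i\in S$. Since
$PK\cap S=P$, the statement follows from (S3).

(b) Let $\pi$ be the representation, and $\mathcal H$ its space. Replacing $\xi$
by its projection $\frac12(\xi-\pi(c)\xi)$ does not change $|c|_\xi$, and does
not increase $|x|_\xi$ for any $x$. After passing to the subrepresentation
generated by this vector, we may assume that $\mathcal H$ is
finite-dimensional, $\pi(c)=-1$, and $\|\xi\|=1$. Put
$\delta=\max\{|z|_\xi,|tzt|_\xi\}$.

Let $\rho$ be the representation of $M$ induced from $\pi$. Its space contains
$\mathcal H$, and $\rho(t)\mathcal H\perp\mathcal H$, because $t\notin P'$. Since
$c$ is central in $M$, one has $\rho(c)=-1$. Therefore, the $\rho(\gamma_e)$ are
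pairwise anticommuting self-adjoint unitaries. The unit vector
$\zeta=(\xi+\rho(t)\xi)/\sqrt2$ is fixed by $t$, and
\[
|z|_\zeta^2=\tfrac12\bigl(|z|_\xi^2+|tzt|_\xi^2\bigr)\le\delta^2 .
\]
Consequently, the elements $t_i=z^itz^{-i}=\gamma_{z^iD}\,r_i$ satisfy
$|t_i|_\zeta\le62\delta$ for $0\le i\le31$.

Let $X$ be the Cayley graph of $\varphi(R_z)$ with respect to the involutions
$r_0,\dots,r_{31}$. Its edges are the pairs $(i,\{x,xr_i\})$, and it is
$32$-regular without loops. Label this edge by the coset $xz^iD=xr_iz^iD$. If
$xz^iD=x'z^jD$, then $x^{-1}x'\in z^iDz^{-j}$, and so $i=j$ and
$x'\in\{x,xr_i\}$ by (S4) and Lemma~\ref{lemma:normal}. Thus, distinct edges have
distinct labels. Attach to each edge the operator $\rho(\gamma_e)$, where $e$ is
its label, and to each vertex $x$ the unit vector $\xi_x=\rho(x)\zeta$. Since
$\gamma_{xz^iD}\,xr_i=xt_i$, one has
\[
\|\rho(\gamma_{xz^iD})\xi_{xr_i}-\xi_x\|=|t_i|_\zeta\le62\delta
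\]
along every edge. By Theorem~\ref{thm:gap}, $62\delta>\frac1{400}$. Hence,
$|c|_\xi=2\le49600\,\delta$.

(c) Consider the graph with vertex set $S/P$ and edge set $S/D$, in which the
edge $xD$ consists of the two half-edges $xB$ and $xsB$, and the half-edge $xB$
is attached to the vertex $xP$. It is connected, because $P$ and $s$ generate
$S$, and every vertex has the even degree $[P:B]$. Thus, it has an Euler
circuit that starts at the vertex $P$. Let $x_1B,\dots,x_mB$ be the initial
half-edges of the successive edges of this circuit, and put $x_{m+1}=1$. Then
$x_1\in P$, and $x_{k+1}=x_ksp_k$ with $p_k\in P$ for $1\le k\le m$. In
particular, $x_1sp_1\cdots sp_m=1$, and so $m$ is even by (S2). Since
$x_ktp_k=\gamma_{x_kD}\,x_{k+1}$, we obtain
\[
y:=x_1tp_1\cdots tp_m=\gamma_{x_1D}\cdots\gamma_{x_mD}.
\]
The first expression contains an even number of letters $t$, and so $y\in P'$.
The second is the product of all the $\gamma_e$ in some order. Hence,
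$y^2=\pm1$, conjugation by an element of $S$ changes at most the sign of $y$,
and $y\in K\setminus\gp c$, so that $y\notin P$. Finally, $P$ has index two in
$\gp{P,y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_0=\gp c$ have order two, let $P_1=P_0\times\mathbb Z/2\mathbb Z$, and let
$\sigma_0$ and $\sigma_1$ be their identity maps. For $j\ge1$, apply
Proposition~\ref{prop:step} to $(B,P,\sigma)=(P_{j-1},P_j,\sigma_{j-1})$, and
call the result $(P_{j+1},\sigma_{j+1})$. Part (c) of the proposition ensures
that the induction can continue, and that $N=\bigcup P_j$ is infinite. The
unions $\bigcup\sigma_{2j}$ and $\bigcup\sigma_{2j+1}$ are automorphisms of $N$
whose squares are trivial. Let $\alpha$ and $\beta$, respectively, act by them,
and put $G=N\rtimes(\gp\alpha*\gp\beta)$. Since
$P_{j+1}=\gp{P_j,\sigma_{j+1}(P_j)}$ for $j\geq 1$, the group $G$ is generated
by $P_1$, $\alpha$ and $\beta$. It is elementary amenable, because $N$ is
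locally finite and $G/N$ is the infinite dihedral group.

(a) Let $g\in P_j\setminus P_{j-1}$, where $j\ge1$. Write
$\{\alpha,\beta\}=\{u,v\}$, where $u$ acts on $P_{j+1}$ as $\sigma_{j+1}$, and
$v$ acts on $P_{j+2}$ as $\sigma_{j+2}$. By Proposition~\ref{prop:step}(a), the
element $z=[g,ugu]$ of $P_{j+1}$ is long over $P_j$. In particular, $g$ is not
central in $N$, which shows that $Z(N)=\gp c$. By
Proposition~\ref{prop:step}(b), applied at the next step of the construction,
\[
|c|_\xi\le5\cdot10^4\max\{|z|_\xi,|vzv|_\xi\}
\le2\cdot10^5\max_{h\in\{1,u,v,vu\}}|hgh^{-1}|_\xi .
\]

(b) This follows from (a) and Theorem~\ref{thm:criteria}(b).

(c) Let $y_j\in P_{j+1}\setminus P_j$ be the element provided by
Proposition~\ref{prop:step}(c), and fix $n\ge1$. For $j\ge n$, one has
$[y_j,P_n]\subseteq\gp c$, and so $y_j$ normalizes $P_n$. There are $j>i\ge n$
such that $y_i$ and $y_j$ induce the same automorphism of $P_n$. Then
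$y_i^{-1}y_j$ centralizes $P_n$, and it does not lie in $P_j$. Therefore,
Theorem~\ref{thm:criteria}(c) yields a non-trivial $T$-sequence with
$\uu(G\{g_k\})\subseteq\gp c$. Equality holds by (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) A faithful representation induces a Hausdorff group topology on $G$ with
trivial unitary radical. By Theorem~\ref{thm:main}(b), it is discrete.

(b) Apply (a) to the Koopman representation.

(c) Since $G$ is amenable, the space carries an invariant Radon probability
measure, and by minimality it has full support. Thus, the continuous functions
embed densely into $L^2$. It follows that the Koopman representation is
faithful, and continuous in the topology of uniform convergence. Now apply (a).

(d) Assume that $\Phi\colon G\to\mathcal H$ is a uniform homeomorphism onto its
image. Since $d(xc,x)=d(c,1)>0$, there is $\eta>0$ such that
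$\|\Phi(xc)-\Phi(x)\|\ge\eta$ for all $x$. Let $\varepsilon>0$. By
Theorem~\ref{thm:criteria}(a), there is $g\in N\setminus\gp c$ such that
$\|\Phi(xhgh^{-1})-\Phi(x)\|\le\varepsilon$ for all $x\in G$ and each of the
five elements $h$ in Theorem~\ref{thm:main}(a). Let $F$ be the finite group
generated by $c$ and these five conjugates of $g$. The right regular
representation of $F$ on $\ell^2(F,\mathcal H)$ is contained in the restriction
to $F$ of the representation of $G$ that it induces. We may therefore apply
Theorem~\ref{thm:main}(a) to the vector $\Phi|_F$, which gives
$\eta\le2\cdot10^5\varepsilon$. This is absurd for small $\varepsilon$.
\end{proof}

\begin{remark}
The representation in the proof of Theorem~\ref{thm:criteria}(c) is faithful on
$G/\gp c$, and its image is not discrete. Thus, the property in
Problem~\ref{prob:u} holds for $G/\gp c$, and it is lost in a central extension
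by a group of order two.
\end{remark}

By Theorem~\ref{thm:main}(c), our group is topologizable. It therefore does not
decide whether every countably infinite amenable group has a non-discrete
Hausdorff group topology (cf.~\cite[\S3]{GW}). We end with an intermediate
question suggested by Theorem~\ref{thm:main}:

\begin{problem}
Is there a countably infinite amenable group $G$ such that $\uu(G,\tau)=G$ for
every non-discrete Hausdorff group topology $\tau$ on $G$?
\end{problem}

\end{document}
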